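\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\NUH}{\mathrm{NUH}}

\title[Inverse SRB measures: a short proof]{A short proof of the existence and uniqueness of inverse SRB measures for endomorphisms of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

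\begin{document}

\begin{abstract}
We give a short proof of the theorem of V. Janeiro and R. Saghin \cite{JS} on dissipative perturbations of conservative, inverse expanding on average endomorphisms of the two-torus. Such a map has a unique equidistributed inverse SRB measure, this measure has full basin and depends continuously on the map, and the map is SPR for the stable geometric potential. We derive these conclusions from one moment estimate, without Yomdin theory, symbolic dynamics or unstable manifolds. The proof covers all $C^{1+\alpha}$ maps in a $C^1$ neighborhood and needs no hypothesis on the linear part.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{Introduction}

SRB measures describe the forward orbits of a set of points of positive area. One can ask for a similar description of the backward orbits. For a non-invertible map this is a different problem, because each point has many pasts and one has to decide how to weigh them.

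Denote by $\End^r(\TT^2)$ the set of $C^r$ local diffeomorphisms of $\TT^2$ of degree $d\ge2$, the degree being the number of preimages of a point, and put $\End^{1+}(\TT^2)=\bigcup_{r>1}\End^r(\TT^2)$. The natural extension of $f$ is the shift $\hat f$ on the space $L_f$ of full orbits $\hat x=(x_n)_{n\in\zz}$. We draw a past of $x_0=x$ at random by choosing, at each step, one of the $d$ preimages with equal probabilities. Let $p_x$ be the law of the resulting orbit, $\EE_x$ the corresponding expectation, and
\[
\LL u(x)=\EE_x\,u(x_{-1})=\frac1d\sum_{y\in f^{-1}(x)}u(y).
\]
Invariant measures are always probabilities, and we write $\mu(u)=\int u\,d\mu$.

\begin{defn}
An invariant measure $\mu$ is {\it equidistributed} if $\mu(\LL u)=\mu(u)$ for all continuous $u$, that is, if its conditional measures on the sets $f^{-1}(x)$ are uniform. It is an {\it inverse SRB measure} if it is hyperbolic and has absolutely continuous conditional measures on stable manifolds. It has {\it full basin} if $\frac1n\sum_{k<n}\delta_{x_{-k}}\to\mu$ for Lebesgue almost every $x$ and $p_x$-almost every $\hat x$.
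\end{defn}

Mihailescu \cite{Mih} constructed such measures on hyperbolic repellers. In the absence of a dominated splitting, the relevant hypothesis comes from the work of Andersson, Carrasco and Saghin \cite{ACS}. Write $A_n=A_n(\hat x)=(Df^n_{x_{-n}})^{-1}$. The map $f$ is {\it inverse expanding on average} if
\[
\inf_{x\in\TT^2}\ \limsup_{n\to\infty}\ \frac1n\min_{|v|=1}\EE_x\log|A_nv|>0 .
\]
Let $\mathcal F_0$ be the set of inverse expanding on average maps in $\End^{1+}(\TT^2)$ with $|\det Df|\equiv d$, and let $\mathcal F_1\subset\mathcal F_0$ consist of those whose linear part has no eigenvalue $\pm1$. Examples without a dominated splitting are given in \cite{ACS}.

We also need the strong positive recurrence (SPR) property of Buzzi, Crovisier and Sarig \cite{BCS}, in the non-invertible form used in \cite{JS}. A nonempty set $\Lambda\subset L_f$ is a {\it $(\lambda,\epsilon)$-Pesin block} if there are an invariant splitting $E^s\oplus E^u$ along the orbits of its points and a constant $K$ such that
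\[
\max\big\{\|Df^k|_{E^s(\hat f^n\hat x)}\|,\ \|A_k|_{E^u(\hat f^n\hat x)}\|\big\}\le Ke^{-\lambda k+\epsilon|n|}
\qquad(\hat x\in\Lambda,\ n\in\zz,\ k\ge0).
\]
The {\it stable geometric potential} $\phi_s$ equals $\log|\det Df|_{E^s}|$ where the stable space exists, and $-\infty$ elsewhere. The pressure of an invariant measure $\nu$ is $P(\nu)=h_\nu(f)+\nu(\phi_s)$, and $P_{\rm top}=\sup_\nu P(\nu)$. Let $\hat\nu$ be the invariant lift of $\nu$ to $L_f$. Then $f$ is {\it SPR for $\phi_s$} if, for some $\lambda>0$ and every $\epsilon>0$, one can find a Borel $(\lambda,\epsilon)$-Pesin block $\Lambda$, $P_0<P_{\rm top}$ and $\tau>0$ such that $\hat\nu(\Lambda)>\tau$ whenever $P(\nu)>P_0$.

Janeiro and Saghin \cite[Theorem A]{JS} proved existence, uniqueness and continuity of the equidistributed inverse SRB measure for $C^\infty$ maps that are $C^2$ close to $\mathcal F_1$, together with the full basin and SPR properties. Theirs is the only earlier proof that we know. For existence and the basin, they extend Burguet's reparametrization method \cite{Bur} to endomorphisms. For uniqueness, they combine bounds on the sizes of invariant manifolds with the ergodicity of the unperturbed map and a coding of homoclinic classes by countable Markov shifts. The remaining statements rest on a criterion from \cite{BCS} and on a semicontinuity theorem for the entropy. More recently, Carrasco, Obata, Saghin and Yang \cite{COSY} treated the analogous problem for partially hyperbolic $C^2$ diffeomorphisms, using effective hyperbolicity \cite{CDP}, homoclinic intersections and a Hopf argument.

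Our purpose is to prove the theorem of \cite{JS} without these tools. Apart from standard ergodic theory and Fourier analysis, we quote the stable manifold theorem, which is needed to define inverse SRB measures, and the two general theorems on entropy stated in Section \ref{s:prelim}.

\subsection{Main result}

\begin{thmx}\label{A}
There is a $C^1$ open set $\mathcal U\subset\End^{1+}(\TT^2)$ containing $\mathcal F_0$ with the following properties.
\begin{enumerate}
\item Each $f\in\mathcal U$ has exactly one equidistributed inverse SRB measure $\mu_f$.
\item The measure $\mu_f$ has full basin.
\item Each $f\in\mathcal U$ is SPR for $\phi_s$.
\item The Lyapunov exponents $\chi^\pm(\mu_f)$ and the entropy $h_{\mu_f}(f)$ are continuous functions of $f\in\mathcal U$ in the $C^1$ topology.
\item The map $f\mapsto\mu_f$ is continuous from the $C^1$ topology to the weak$^*$ topology.
\end{enumerate}
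\end{thmx}

\begin{rmk}
Since $\mathcal F_1\subset\mathcal F_0$ and $C^1$ open sets are $C^2$ open, this contains \cite[Theorem A]{JS}. It also removes the $C^\infty$ hypothesis, and the restriction of (5) to $C^2$ bounded sets.
\end{rmk}

\subsection{Convergence of preimages, the SRB property and the SPR property}

We split Theorem \ref{A} into three statements. If $x_0$ is uniformly distributed on $\TT^2$, then $x_{-n}$ has the law
\[
m_n=d^{-n}|\det Df^n|\,dx,\qquad m_n(u)=\int\LL^nu\,dx .
\]
The first statement produces $\mu_f$ as the limit of these laws. Here $H^s$ is the Sobolev space.

\begin{thmx}[Convergence of preimages]\label{B}
Given $f_0\in\mathcal F_0$, there are $s,\theta\in(0,1)$, $C>0$ and an open neighborhood $\mathcal V\subset\End^1(\TT^2)$ of $f_0$ such that, for $f\in\mathcal V$, the measures $m_n$ converge to an equidistributed invariant measure $\mu_f$, and
\begin{equation}\label{gap}
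\|\LL^nu-\mu_f(u)\|_{H^s}\le C\theta^n\|u\|_{H^s}\qquad(u\text{ Lipschitz},\ n\ge0).
\end{equation}
The measure $\mu_f$ is mixing and has full basin.
\end{thmx}

\begin{thmx}[Existence and uniqueness]\label{C}
If $\mathcal V$ is small enough and $f\in\mathcal V$ is $C^{1+}$, then $\mu_f$ is an inverse SRB measure, and $f$ has no other equidistributed inverse SRB measure.
\end{thmx}

\begin{thmx}[SPR property]\label{D}
Let $f\in\End^{1+}(\TT^2)$ be inverse expanding on average, with $|\det Df|\ge1$. If $f$ has an equidistributed inverse SRB measure, then it is SPR for $\phi_s$.
\end{thmx}

In \cite{JS}, item (3) comes with a pointer to the general consequences of the SPR property found in \cite[Section 11]{BCS}. These do not depend on how the property is proved. The four statistical laws listed in \cite{JS} also follow directly from \eqref{gap}, in the following form.

\begin{prop}\label{stat}
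Let $f\in\mathcal U$, let $u$ be a H\"older function on $\TT^2$ with $\mu_f(u)=0$, and put $S_nu=\sum_{k<n}u\circ f^k$. The correlations of $u$ decay exponentially, and so does $\mu_f\{|S_nu|>\epsilon n\}$ for each $\epsilon>0$. The sums $S_nu$ satisfy the central limit theorem (possibly with variance zero) with convergence of all moments, and the almost sure invariance principle with error $o(\sqrt{n\log\log n})$.
\end{prop}

\subsection{Ideas of the proofs}

Expansion on average is used only through the exponential decay of $\EE_x|A_nv|^{-2s}$ for some small $s>0$, an estimate that is familiar in random dynamics \cite{DK}.

In Fourier variables this estimate becomes a Lasota--Yorke inequality for $\LL$ on $H^s$. The idea is due to Tsujii \cite{Tsu} for virtually expanding maps and to DeWitt and Dolgopyat \cite{DD} for random diffeomorphisms; see also Ben Ovadia \cite{BO}. We give an elementary version for $C^1$ maps. Such an inequality does not by itself give ergodicity. For random diffeomorphisms, DeWitt, Dolgopyat and Zhang \cite{DDZ} supply that step with stable manifolds and a multilinear Kakeya estimate. We observe instead that the same computation, applied to truncated seminorms, gives a second inequality. It forces the accumulation points of $\LL^nu$ into $H^1$ when $f\in\mathcal F_0$, and there they are easily seen to be constant. A perturbation argument in the spirit of Keller and Liverani \cite{KL} completes the proof of Theorem \ref{B}.

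For the SRB property we pull back horizontal segments and keep a definite proportion of good curves, following the scheme of Pesin and Sinai \cite{PS}, as developed in \cite{ABV,CDP}. The inverse branches contract area, so only the derivative along the curve has to be controlled; compare Crovisier and Pujals \cite{CP}. For uniqueness, the easy half of Young's dimension argument \cite{You} shows that any competitor has dimension greater than $2-2s$. A piece of it is then a bounded functional on $H^s$, and \eqref{gap} identifies the competitor with $\mu_f$. Large dimension and a spectral gap are also combined by B\'enard and Zhang \cite{BZ}, for random walks.

For Theorem \ref{D}, a measure of almost maximal pressure chooses preimages almost uniformly, and Jensen's inequality transfers the moment estimate to it. The maximal ergodic theorem then gives a Pesin block, much as in \cite{BCS}.

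\subsection{Organization of the paper}

Section \ref{s:prelim} lists the results that we quote. Section \ref{s:iea} contains the moment estimate and a lemma on products of matrices, and Section \ref{s:sob} collects facts on Sobolev seminorms. Theorems \ref{B}, \ref{C} and \ref{D} are proved in Sections \ref{s:B}, \ref{s:C} and \ref{s:D}. The last two sections deduce Theorem \ref{A} and Proposition \ref{stat}.

\section{Preliminaries on inverse SRB measures}\label{s:prelim}

\subsection{Equidistributed measures and folding entropy}

We have $\LL(u\cdot w\circ f)=w\,\LL u$. Hence a probability $\nu$ with $\nu\circ\LL=\nu$ is automatically invariant, and
\begin{equation}\label{dual}
\nu(u\cdot w\circ f^n)=\nu(w\,\LL^nu)
\end{equation}
for bounded Borel $u,w$. Its lift is $\hat\nu=\int p_x\,d\nu(x)$.

The {\it folding entropy} of an invariant measure is $F_\nu=H_\nu(\mathcal E\mid f^{-1}\mathcal E)$, where $\mathcal E$ is the partition into points. We have $F_\nu\le\log d$, with equality exactly when $\nu$ is equidistributed. The chain rule gives $H_\nu(\mathcal E\mid f^{-n}\mathcal E)=nF_\nu$.

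\subsection{Lyapunov exponents and stable manifolds}

The integrated Lyapunov exponents of $\nu$ satisfy
\begin{equation}\label{exps}
\pm\chi^\pm(\nu)=\lim_{n\to\infty}\frac1n\int\log\|(Df^n)^{\pm1}\|\,d\nu,\qquad
\chi^+(\nu)+\chi^-(\nu)=\int\log|\det Df|\,d\nu .
\end{equation}
The measure is {\it hyperbolic} if $\chi^-(x)<0<\chi^+(x)$ almost everywhere. Its lift is then carried by the invariant Borel set $\NUH\subset L_f$ of Oseledets regular orbits with one negative and one positive exponent. On this set $\rr^2=E^s(x_0)\oplus E^u(\hat x)$. Note that $E^s$ does not depend on the past.

Put $W^s(x)=\{y:\limsup\frac1n\log\dist(f^nx,f^ny)<0\}$. If $f$ is $C^{1+}$ and $\nu$ is hyperbolic, the stable manifold theorem says that $W^s(x)$ is a countable union of $C^1$ arcs for almost every $x$; see \cite{Liu08,LW}. A measurable partition $\xi$ is {\it subordinated} to the stable manifolds if, for almost every $x$, the atom $\xi(x)$ lies in $W^s(x)$ and contains an arc around $x$. The inverse SRB property means that the conditional measures of every such partition are absolutely continuous with respect to length, that is, to one-dimensional Hausdorff measure.

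\subsection{Entropy}

The first theorem below is also an input of \cite{JS}. It is due to Liu \cite{Liu03,Liu08}, and in this regularity to Liao and Wang \cite{LW18}, \cite[Theorem 1.1]{LW}.

\begin{thm}\label{folding}
If $f\in\End^{1+}(\TT^2)$ and $\nu$ is invariant, then
\[
h_\nu(f)+\int\big(\min\{\chi^-,0\}+\min\{\chi^+,0\}\big)\,d\nu\le F_\nu .
\]
Equality holds when $\nu$ is an inverse SRB measure.
\end{thm}

\begin{thm}[Brin--Katok \cite{BK}]\label{BrinKatok}
Let $f\in\End^1(\TT^2)$, let $\nu$ be ergodic and non-atomic, and put $B_k(y,\epsilon)=\{z:\dist(f^jz,f^jy)<\epsilon\text{ for }0\le j\le k\}$. For $\nu$-almost every $y$,
\[
\lim_{\epsilon\to0}\ \liminf_{k\to\infty}-\frac1k\log\nu(B_k(y,\epsilon))=h_\nu(f).
\]
\end{thm}

\section{Inverse expansion on average}\label{s:iea}

\subsection{The moment estimate}

\begin{lema}\label{l:moment}
Let $f_0\in\End^1(\TT^2)$ be inverse expanding on average. There are $R,C_0\ge1$, $\kappa>0$ and $s\in(0,\frac12)$ such that every $f$ in a $C^1$ neighborhood of $f_0$ satisfies $\|(Df)^{\pm1}\|\le R$ and
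\begin{equation}\label{moment}
\EE_x|A_nv|^{-2s}\le c_n:=C_0e^{-2s\kappa n}\qquad(x\in\TT^2,\ |v|=1,\ n\ge0).
\end{equation}
\end{lema}

\begin{proof}
We first make the hypothesis uniform, as is done in \cite[Section 3]{JS}. For $f_0$, let $b_n(x)=\min_{|v|=1}\EE_x\log|A_nv|$ and $\beta_n=\min_xb_n(x)$. The Markov property gives $b_n(x)\ge b_j(x)+\beta_{n-j}$. The open sets $\{b_j>1\}$ cover $\TT^2$, so those with $1\le j\le M$ already do, for some $M$. Hence $\beta_n\ge1+\min_{1\le j\le M}\beta_{n-j}$ for $n\ge M$, and $\beta_n\to\infty$.

Fix $N$ with $\beta_N>1$. This inequality and a bound $\|(Df)^{\pm1}\|\le R$ persist in a $C^1$ neighborhood. Since $e^{-t}\le1-t+t^2$ for $|t|\le1$, for small $s$ we get
\[
\EE_x|A_Nv|^{-2s}\le1-2s+(2sN\log R)^2\le1-s .
\]
Iterating with the Markov property gives \eqref{moment}.
\end{proof}

From now on every map $f$ satisfies the conclusion of Lemma \ref{l:moment} and $|\det Df|\ge1$. This is the case near any $f_0\in\mathcal F_0$, and for the map of Theorem \ref{D}.

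\subsection{Control of the cocycle by a single vector}

\begin{lema}\label{l:tri}
Let $\hat x\in L_f$, let $v$ be a unit vector, and put $a_n=|A_nv|$. Then
\[
\|A_n\|\le2R^2a_n\sum_{j=0}^na_j^{-2}.
\]
If $\sum_ja_j^{-2}<\infty$, there is a unit vector $w$ with $|A_nw|\le2R^2a_n\sum_{j\ge n}a_j^{-2}$ for all $n\ge0$.
\end{lema}

\begin{proof}
Put $v_n=A_nv/a_n$ and write $A_nv^\perp=a_n(t_nv_n+q_nv_n^\perp)$. Then $t_0=0$ and $|q_n|=|\det A_n|\,a_n^{-2}\le a_n^{-2}$. Applying the next matrix of the product gives
\[
|t_{n+1}-t_n|\le R|q_n|\,a_n/a_{n+1}\le R^2a_n^{-2}.
\]
The first bound follows from $\|A_n\|\le a_n(1+|t_n|+|q_n|)$. For the second, normalize $v^\perp-(\lim t_n)v$, which has length at least $1$.
\end{proof}

\begin{corol}\label{c:exp}
Every ergodic equidistributed measure $\nu$ is hyperbolic, and
\[
0\le\chi^-(\nu)+\frac1n\int\log\|(Df^n)^{-1}\|\,d\nu\le\frac Cn\qquad(n\ge1),
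\]
where $C$ depends only on $R,C_0,\kappa,s$.
\end{corol}

\begin{proof}
By Jensen's inequality, \eqref{moment} gives $\EE_x\log\|A_n\|\ge\kappa n-C$. So $\chi^-\le-\kappa$ and $\chi^+\ge\kappa$, by \eqref{exps}. Apply Lemma \ref{l:tri} with $v\in E^s(x_0)$. Then $\int\log a_n\,d\hat\nu=-n\chi^-(\nu)$. Since $v$ depends only on $x_0$, \eqref{moment} applies to it, and
\[
0\le\EE_{x}\log\frac{\|A_n\|}{a_n}\le\log(2R^2)+\frac1s\log\sum_{j\ge0}\EE_xa_j^{-2s}\le C .
\]
Integrate with respect to $\nu$.
\end{proof}

\section{Other tools: Sobolev seminorms}\label{s:sob}

We keep the exponent $s$ of Lemma \ref{l:moment} and write $\|u\|$ for the $L^2$ norm with respect to area. For a real function $u$ on $\TT^2$ or $\rr^2$, and $0<r\le\infty$, let
\[
Q_r(u)=\int\!\!\int_{h\in\rr^2,\ |h|<r}\frac{|u(x+h)-u(x)|^2}{|h|^{2+2s}}\,dh\,dx,\qquad Q=Q_\infty,\qquad\|u\|_{H^s}^2=\|u\|^2+Q(u).
\]
By Plancherel's theorem $Q_r(u)=\int\omega_r|\hat u|^2d\xi$, with a sum over $\zz^2$ in the case of the torus, where
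\[
\omega_r(\xi)=|\xi|^{2s}W(r|\xi|),\qquad W(t)=\int_{|h|<t}\frac{|e^{2\pi ih_1}-1|^2}{|h|^{2+2s}}\,dh .
\]
The function $W$ is increasing and comparable to $\min\{1,t^{2-2s}\}$. We use four facts, in which $C$ depends only on $s$.

\begin{enumerate}
\item[(Q1)] On $\TT^2$ we have $V(u):=\|u-\int u\,dx\|^2\le CQ(u)$, and closed balls of $H^s$ are compact in $L^2$.

\item[(Q2)] If $Q_r(u)\le MW(r)$ for all small $r$, then $u\in H^1$ and $\|\nabla u\|^2\le CM$. Indeed, $\omega_r(\xi)/W(r)$ is comparable to $|\xi|^2$ when $r\le1$ and $|\xi|\le1/r$.

\item[(Q3)] If $\Phi$ is a $2$-bi-Lipschitz homeomorphism of $\rr^2$, then $Q_r(u\circ\Phi)\le CQ_r(u)$. Indeed, a change of variables gives the bound $CQ_{2r}(u)$, and $W(2t)\le CW(t)$.

\item[(Q4)] Let $\rho_i$ be finitely many Lipschitz functions on $\TT^2$, with supports of diameter less than $\frac14$ and $\sum\rho_i^2=1$. Regard each $\rho_iu$ as a compactly supported function on $\rr^2$. Then
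\[
\Big|\sum_iQ_r(\rho_iu)-Q_r(u)\Big|\le C'W(r)\|u\|^2\qquad(u\in H^s,\ 0<r\le\infty),
\]
where $C'$ depends on $s$, the number of the $\rho_i$ and their Lipschitz constants. For $r\le\frac14$ this follows by integrating the localization identity
\[
\sum_i\big(\rho_iu(x)-\rho_iu(y)\big)^2=\big(u(x)-u(y)\big)^2+u(x)u(y)\sum_i\big(\rho_i(x)-\rho_i(y)\big)^2 .
\]
The range $|h|\ge\frac14$ contributes at most $C\|u\|^2$.
\end{enumerate}

\section{Proof of Theorem \ref{B}}\label{s:B}

Fix $f_0\in\mathcal F_0$.

\subsection{Two inequalities}

\begin{lema}\label{l:LY}
There is $C_*$, depending only on $s$, with the following property. For each $n\ge1$ there are a constant $C_n$ and a $C^1$ neighborhood of $f_0$ in which, for all $u\in H^s$ and $r>0$,
\begin{align}
Q(\LL^nu)&\le C_*c_n\,Q(u)+C_n\|u\|^2,\label{LY}\\
Q_r(u)&\le C_*c_n\,Q_r(u\circ f^n)+C_nW(r)\|u\|^2\qquad\text{if }c_n\le\tfrac12.\label{rev}
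\end{align}
\end{lema}

\begin{proof}
Take the neighborhood so small that $\frac12\le d^{-n}|\det Df^n|\le2$. Then $\|\LL^nu\|^2$ and $\|u\circ f^n\|^2$ are at most $2\|u\|^2$. Choose smooth functions $\rho_i$ with $\sum\rho_i^2=1$, each supported in the interior of a small closed ball $B_i$. For each of the $d^n$ inverse branches $g$ of $f^n$ on $B_i$, let $A_g$ be its derivative at the center. We take the balls and the neighborhood so small that $B_i$ and $g(B_i)$ have diameter less than $\frac14$, and $\|Dg-A_g\|\le\frac12\|A_g^{-1}\|^{-1}$ on $B_i$.

Work in the plane, and extend $g-A_g$ to $\rr^2$ by composing it with the nearest point projection onto $B_i$. Then $g=\Phi_g\circ A_g$, where $\Phi_g-\mathrm{id}$ is $\frac12$-Lipschitz, so (Q3) applies to $\Phi_g$. Put
\[
u_{i,g}=\rho_i\cdot(u\circ g),\qquad\rho_{i,g}=(\rho_i\circ f^n)1_{g(B_i)},\qquad M_g=(A_g^{T})^{-1}.
\]
We have $u_{i,g}\circ A_g^{-1}=(\rho_{i,g}u)\circ\Phi_g$, and therefore
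\[
|\det A_g|\int\omega_r(M_g\xi)\,|\hat u_{i,g}(\xi)|^2d\xi=Q_r(u_{i,g}\circ A_g^{-1})\le CQ_r(\rho_{i,g}u).
\]
The family $(\rho_{i,g})$ satisfies the hypotheses of (Q4), uniformly in $f$. Summing, we obtain for $0<r\le\infty$
\begin{equation}\label{key}
\sum_i\int\frac1{d^n}\sum_g\omega_r(M_g\xi)\,|\hat u_{i,g}(\xi)|^2d\xi\le CQ_r(u)+C_nW(r)\|u\|^2 .
\end{equation}
In dimension two, $|M_g\xi|=|A_g\xi^\perp|/|\det A_g|\ge|A_g\xi^\perp|$. So \eqref{moment} gives
\begin{equation}\label{comoment}
\frac1{d^n}\sum_g|M_g\xi|^{-2s}\le c_n|\xi|^{-2s}.
\end{equation}

To prove \eqref{LY}, note that $\rho_i\LL^nu=d^{-n}\sum_gu_{i,g}$. By Cauchy--Schwarz and \eqref{comoment},
\[
|\xi|^{2s}\,\big|\widehat{\rho_i\LL^nu}(\xi)\big|^2\le\frac{c_n}{d^n}\sum_g|M_g\xi|^{2s}\,|\hat u_{i,g}(\xi)|^2 .
\]
Integrate, sum over $i$, and use (Q4) and \eqref{key} with $r=\infty$.

To prove \eqref{rev}, apply \eqref{key} to $u\circ f^n$, whose pieces $(u\circ f^n)_{i,g}$ all equal $\rho_iu$. By \eqref{comoment}, for each $\xi$ at least half of the branches satisfy $|M_g\xi|^{2s}\ge|\xi|^{2s}/(2c_n)\ge|\xi|^{2s}$. As $W$ is increasing, $d^{-n}\sum_g\omega_r(M_g\xi)\ge\omega_r(\xi)/(4c_n)$. The left side of \eqref{key} is thus at least $\sum_iQ_r(\rho_iu)/(4c_n)$, and (Q4) finishes the proof.
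\end{proof}

Fix $N$ with $c_N\le\frac12$ and $C_*c_N\le\frac12$, and put $T=\LL^N$.

\subsection{The conservative case}

\begin{lema}\label{l:exact}
For $f=f_0$ we have $V(T^ku)\to0$, uniformly on bounded subsets of $H^s$.
\end{lema}

\begin{proof}
Since $|\det Df|\equiv d$, the operator $Uu=u\circ f^N$ is an isometry of $L^2$ and $T$ is its adjoint. In particular $\|T\|\le1$, so by (Q1) it is enough to treat a single $u\in H^s$. By \eqref{LY}, the sequence $T^ku$ is bounded in $H^s$, hence precompact in $L^2$. Let $\Omega$ be the set of its accumulation points in $L^2$. It is bounded in $H^s$, it satisfies $T\Omega=\Omega$, and all its elements have the norm $\lim_k\|T^ku\|$. We must show that they are constant.

If $w\in\Omega$, write $w=Tw'$ with $w'\in\Omega$. Then $\langle Uw,w'\rangle=\|w\|^2$ and $\|Uw\|=\|w'\|=\|w\|$, so $Uw=w'$. Thus $U\Omega\subset\Omega$. Taking suprema over $\Omega$ in \eqref{rev} gives
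\[
\sup_\Omega Q_r\le\tfrac12\sup_\Omega Q_r+C_NW(r)\|u\|^2 .
\]
These suprema are finite, so $\Omega$ is bounded in $H^1$ by (Q2). Finally, \eqref{comoment} holds at every point of $\TT^2$, and with Jensen's inequality it gives, for $w\in\Omega$,
\[
\|\nabla Uw\|^2=\int\frac1{d^N}\sum_{y\in f^{-N}(x)}|(Df^N_y)^T\nabla w(x)|^2dx\ge c_N^{-1/s}\|\nabla w\|^2\ge2\|\nabla w\|^2 .
\]
Hence $\sup_\Omega\|\nabla w\|=0$.
\end{proof}

\subsection{Perturbations}

Let $f$ be close to $f_0$. Since $\LL1=1$, we may apply \eqref{LY} to $u-\int u\,dx$, which gives $Q(Tu)\le\frac12Q(u)+C_NV(u)$. Put $\epsilon_j(f)=\sup\{V(T^ju):Q(u)\le1,\ \int u\,dx=0\}$. By iteration,
\[
Q(T^ku)\le\Big(2^{-k}+C_N\sum_{j<k}2^{j+1-k}\epsilon_j(f)\Big)Q(u).
\]
Lemma \ref{l:exact} says that $\epsilon_j(f_0)\to0$, so we can fix $k$ such that the factor in parentheses is less than $\frac12$ at $f_0$. As $f\to f_0$, the operators $\LL$ stay bounded on $L^2$ and converge on each continuous function. They therefore converge uniformly on compact subsets of $L^2$, and $\epsilon_j(f)\to\epsilon_j(f_0)$ for each $j$. Thus $Q(T^ku)\le\frac12Q(u)$ for all $f$ in an open neighborhood $\mathcal V$ of $f_0$.

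In the same way, \eqref{LY} with $n=1$ and (Q1) give $Q(\LL u)\le CQ(u)$. So, for some $\theta<1$ and uniformly on $\mathcal V$,
\[
V(\LL^nu)+Q(\LL^nu)\le C\theta^{2n}Q(u).
\]
As $\LL-1$ is bounded on $L^2$ and vanishes on constants, it follows that $|m_{n+1}(u)-m_n(u)|\le C\theta^nQ(u)^{1/2}$. Lipschitz functions are dense in $C^0$, so $m_n$ converges to a probability $\mu_f$, and \eqref{gap} holds. Since $m_{n+1}=m_n\circ\LL$, the limit is invariant and equidistributed.

\subsection{Mixing and the full basin property}

By \eqref{gap}, $|m_k(w)|\le C\|w\|_{H^s}$ for all $k$ and all Lipschitz $w$. Replacing $w$ by $|w|$ does not increase its $H^s$ norm. So, if $u$ is Lipschitz and $\mu_f(u)=0$,
\begin{equation}\label{L1}
\mu_f(|\LL^nu|)\le\sup_km_k(|\LL^nu|)\le C\theta^n\|u\|_{H^s}.
\end{equation}
By \eqref{dual}, $\mu_f$ is mixing. Moreover,
\[
\int\EE_x\big[u(x_{-k})\,u(x_{-k-n})\big]\,dx=m_k(u\,\LL^nu)=O(\theta^n)
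\]
uniformly in $k$. The averages $\frac1n\sum_{k<n}u(x_{-k})$ therefore have mean square $O(1/n)$ with respect to $\int p_x\,dx$. They tend to $0$ almost surely when $n$ runs through the squares, and then for all $n$ because $u$ is bounded. Using a countable dense set of functions, we conclude that $\mu_f$ has full basin. \qed

\section{Proof of Theorem \ref{C}}\label{s:C}

Shrink $\mathcal V$ so that its elements satisfy
\begin{equation}\label{jac}
(1-2s)\max\log|\det Df|<\log d .
\end{equation}
Let $f\in\mathcal V$ be of class $C^{1+\alpha}$, $0<\alpha<1$. The measure $\mu=\mu_f$ is ergodic, and it is hyperbolic by Corollary \ref{c:exp}.

\subsection{Existence}

Fix a unit vector $v$ and an integer $n$. Given $y\in\TT^2$, consider the orbit segment with $x_{-n}=y$, and put $a_k=a_k(y)=|A_kv|$ for $0\le k\le n$. Let $G_n$ be the closed set of points $y$ such that
\[
a_j/a_k\le Ke^{-\kappa(k-j)/2+\alpha\kappa(n-k)/8}\qquad\text{for all }0\le j\le k\le n .
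\]
By \eqref{moment} and the Markov property, $\int(a_j/a_k)^{2s}dm_n\le c_{k-j}$. So the condition for the pair $(j,k)$ fails on a set of $m_n$-measure at most $C_0K^{-2s}e^{-s\kappa(k-j)-s\alpha\kappa(n-k)/4}$. Summing over the pairs, we can fix $K$ such that $m_n(G_n)\ge\frac12$ for all $n$. On $G_n$ we have, with constants independent of $n$,
\begin{equation}\label{good}
r_j:=\frac{a_j}{a_n}\le Ke^{-\kappa(n-j)/2},\qquad Z_j:=\sum_{k=j}^n\frac{a_j^2}{a_k^2}\le Ce^{\alpha\kappa(n-j)/4},\qquad\sum_{j=0}^nZ_jr_j^\alpha\le C .
\end{equation}

Let $\Psi^t$ be the lift of the flow $x\mapsto x+tv$ by the covering $f^n$. It preserves $m_n$, because $m_n$ is proportional to the pullback of area, and its speed at $y$ is $a_n(y)$. Put $\gamma_y(t)=\Psi^{t/a_n(y)}(y)$.

\begin{lema}\label{l:curve}
There is $\ell\in(0,\frac1{10})$ such that, for all $n$ and $y\in G_n$, the vectors $w_k(t)=(f^{n-k}\circ\gamma_y)'(t)$ satisfy
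\[
|w_k(t)-w_k(0)|\le\tfrac12|w_k(0)|=\tfrac12r_k\qquad(|t|\le\ell,\ 0\le k\le n).
\]
\end{lema}

\begin{proof}
The vector $w_0=v/a_n(y)$ is constant, and $w_j(t)=D_j(t)w_{j-1}(t)$, where $D_j(t)$ is the inverse of $Df$ at $f^{n-j}\gamma_y(t)$. Hence $|w_k(0)|=r_k$ and
\[
w_k(t)-w_k(0)=\sum_{j=1}^kD_k(0)\cdots D_{j+1}(0)\,\big(D_j(t)-D_j(0)\big)\,w_{j-1}(t).
\]
Assume the claim for all indices less than $k$. For $1\le j\le k$ and $|t|\le\ell$, both $|w_{j-1}(t)|$ and $|w_j(t)|$ are then at most $2R^2r_j$, so $\|D_j(t)-D_j(0)\|\le C(\ell r_j)^\alpha$. Lemma \ref{l:tri}, applied at $x_{-j}$ to the direction of $w_j(0)$, gives $\|D_k(0)\cdots D_{j+1}(0)\|\le2R^2Z_jr_k/r_j$. Therefore
\[
|w_k(t)-w_k(0)|\le C\ell^\alpha r_k\sum_jZ_jr_j^\alpha .
\]
By \eqref{good}, this is at most $r_k/2$ once $\ell$ is small, independently of $n$, $y$ and $k$.
\end{proof}

Let $\mathcal K_n$ be the set of curves $\gamma:[-\ell,\ell]\to\TT^2$ with
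\[
\dist(\gamma(t),\gamma(t'))\ge\tfrac12|t-t'|\qquad\text{and}\qquad\Lip(f^i\circ\gamma)\le2Ke^{-\kappa i/2}\quad(0\le i\le n).
\]
These sets decrease with $n$ and are compact in the uniform topology. By Lemma \ref{l:curve} and \eqref{good}, the map $y\mapsto\gamma_y$ sends $m_n|_{G_n}$ to a measure $\tau_n$ on $\mathcal K_n$. Let $\tau$ be a weak$^*$ accumulation point of $(\tau_n)$. It has mass at least $\frac12$ and is carried by $\bigcap_n\mathcal K_n$. Every curve in this intersection is bi-Lipschitz and lies in a single stable set.

The case $k=n$ of Lemma \ref{l:curve} shows that $a_n(\gamma_y(t))/a_n(y)=|\gamma_y'(t)|\in[\frac12,2]$. For continuous $u\ge0$, substitute $t=a_n(y)t'$ and then $z=\Psi^{t'}(y)$ to get
\[
\int_{G_n}\int_{-\ell}^\ell u(\gamma_y(t))\,dt\,dm_n(y)\le\int_\rr\int2a_n(z)\,1_{\{|t'|a_n(z)\le2\ell\}}\,u(z)\,dm_n(z)\,dt'=8\ell\,m_n(u).
\]
In the limit, the nonzero measure $\sigma=\int\gamma_*(dt)\,d\tau(\gamma)$ satisfies $\sigma\le8\ell\mu$.

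It remains to pass to conditional measures. As $\mu$ is ergodic, it is equivalent to $\sum_{k\ge0}2^{-k}f^k_*\sigma$. So there is a random triple $(k,\gamma,t)$, whose law is absolutely continuous with respect to the product of counting measure, $\tau$ and $dt$, such that $X=f^k\gamma(t)$ has the law $\mu$. Given $(k,\gamma)$, the point $X$ lies in a single stable set, and its law is absolutely continuous with respect to length, because $f^k\circ\gamma$ is locally bi-Lipschitz.

Let $\xi$ be a subordinated partition. For $\mu$-almost every $x$, the length of $W^s(x)$ is $\sigma$-finite and the length of $\xi(x)\subset W^s(x)$ is positive. Hence, given $(k,\gamma)$, the atom $\xi(X)$ almost surely belongs to a countable family. Conditioning on a variable with countably many values preserves absolute continuity. So the law of $X$ given $(k,\gamma,\xi(X))$ is almost surely absolutely continuous with respect to length. The conditional measures of $\mu$ on the atoms of $\xi$ are averages of these laws. Thus $\mu$ is an inverse SRB measure.

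\subsection{Uniqueness}

\begin{lema}\label{l:dim}
Let $\nu$ be ergodic and equidistributed, with entropy $h$ and exponents $\chi^\pm$. For $\nu$-almost every $x$,
\[
\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r}\ge\frac h{\chi^+}+\frac{h-\log d}{|\chi^-|}.
\]
\end{lema}

\begin{proof}
The measure $\nu$ is hyperbolic, and it has no atoms since $\nu\{fx\}=d\,\nu\{x\}$. Fix $\delta>0$. Theorem \ref{BrinKatok} gives $\epsilon>0$, $C$ and a set $G$ of positive measure such that $\nu(B_k(y,\epsilon))\le Ce^{-k(h-\delta)}$ for all $y\in G$ and $k\ge0$.

Choose $q$ such that the continuous functions $\psi_\pm=\frac1q\log\|(Df^q)^{\pm1}\|$ satisfy $\nu(\psi_\pm)<|\chi^\pm|+\delta$. Decrease $\epsilon$ so that they vary by less than $\delta$ on balls of radius $\epsilon$. Cutting an orbit into blocks of length $q$ in the $q$ possible ways and averaging, we get
\[
\log\|(Df^k_y)^{\pm1}\|\le C+\sum_{j<k}\psi_\pm(f^jy)\qquad(y\in\TT^2,\ k\ge0).
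\]

Take a $\hat\nu$-typical orbit $\hat x$, let $B=B(x_0,r)$, and let $g_k$ be the inverse branch of $f^k$ on $B$ with $g_k(x_0)=x_{-k}$. By the last inequality and Birkhoff's theorem, if $f^jB\subset B(x_j,\epsilon)$ for all $j<k$, then $\|Df^k\|\le C_{\hat x}e^{k(\chi^++2\delta)}$ on $B$. Likewise, if $g_jB\subset B(x_{-j},\epsilon)$ for all $j<k$, then $\|Dg_k\|\le C_{\hat x}e^{k(|\chi^-|+2\delta)}$ on $B$. By induction on $k$, for small $r$,
\[
g_mB\subset B_{m+n}(x_{-m},\epsilon)\qquad\text{whenever}\quad n\le\frac{|\log r|}{\chi^++3\delta},\quad m\le\frac{|\log r|}{|\chi^-|+3\delta}.
\]
Take the largest such $n$, and the largest such $m$ with $x_{-m}\in G$. The visits to $G$ have a positive frequency, so both $n$ and $m$ are asymptotic to their upper bounds as $r\to0$. Since $\nu$ is equidistributed,
\[
\nu(B)=d^m\,\nu(g_mB)\le Cd^me^{-(m+n)(h-\delta)}.
\]
Let $r\to0$ and then $\delta\to0$.
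\end{proof}

By Theorem \ref{folding}, an equidistributed inverse SRB measure satisfies $h+\chi^-=\log d$, while its ergodic components satisfy $h+\chi^-\le F\le\log d$. So almost every component $\nu$ is equidistributed and has $h=\log d+|\chi^-|$. It suffices to show that $\nu=\mu$.

By \eqref{exps} and \eqref{jac} we have $h>(1-2s)\chi^+$, so the bound in Lemma \ref{l:dim} exceeds $2-2s$. Hence there are $\beta>2-2s$ and a set $E$ with $\nu(E)>0$ such that $\nu(E\cap S)\le C2^{-j\beta}$ for every dyadic square $S$ of side $2^{-j}$. For Lipschitz $u$, let $u_j$ be obtained by averaging $u$ over each of these squares with respect to area. The definition of $Q$ gives $\|u-u_j\|^2\le C2^{-2sj}Q(u)$. As $u_j-u_{j-1}$ is constant on each square,
\[
\int_E|u_j-u_{j-1}|^2d\nu\le C2^{j(2-\beta)}\|u_j-u_{j-1}\|^2\le C2^{j(2-2s-\beta)}Q(u).
\]
Summing the square roots over $j$, we obtain $|\int_Eu\,d\nu|\le C\|u\|_{H^s}$. Now \eqref{dual} and \eqref{gap} give
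\[
\nu(u\cdot1_E\circ f^n)=\int_E\LL^nu\,d\nu\longrightarrow\nu(E)\,\mu(u).
\]
By ergodicity, the Ces\`aro limit of the left side is $\nu(E)\nu(u)$. So $\nu=\mu$. \qed

\section{Proof of Theorem \ref{D}}\label{s:D}

Theorem \ref{folding} gives $P(\nu)\le F_\nu\le\log d$ for every invariant $\nu$, with equalities for an equidistributed inverse SRB measure. (This is so whether one sets $\phi_s=0$ or $\phi_s=-\infty$ at points with no negative exponent.) Thus $P_{\rm top}=\log d$. We prove the SPR property with $\lambda=\kappa/2$. Given $\epsilon>0$, put $\eta=\min\{\epsilon/2,\kappa/8\}$, fix an integer $N\ge4\log(1+C_0)/(s\eta)$, let $K=R^{2N}$, and define the Borel set
\[
\Lambda=\big\{\hat x\in\NUH:\ \|Df^k|_{E^s(x_n)}\|\le Ke^{-\kappa k+\eta(|n|+k)}\ \text{ for all }n\in\zz,\ k\ge0\big\}.
\]

\subsection{Measures of large pressure charge $\Lambda$}

Let $\nu$ be ergodic with $P(\nu)>\log d-s\eta/4$, so that $\log d-F_\nu<s\eta/4$. Given a measurable unit vector field $v$ on $\TT^2$, put
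\[
b_n(y)=\Big(\kappa-\frac1n\log\big|(Df^n_y)^{-1}v(f^ny)\big|\Big)^+ .
\]
By \eqref{moment}, $\sum_{y\in f^{-n}(x)}e^{2snb_n(y)}\le d^n(1+C_0)$ for every $x$. If $q(y)$ denotes the conditional probability of $y\in f^{-n}(x)$ under $\nu$, Jensen's inequality gives
\[
\sum_yq(y)\big(2snb_n(y)-\log q(y)\big)\le n\log d+\log(1+C_0).
\]
The integral of the left side over $x$ is $2sn\,\nu(b_n)+nF_\nu$. Therefore
\[
\nu(b_n)\le\eta/4\qquad\text{for all }n\ge N .
\]

Taking $v$ constant and $n\to\infty$, we find $\chi^-(\nu)\le-\kappa+\eta/4<0$. So $\nu$ is hyperbolic by \eqref{exps}, and we may now take $v\in E^s$. Then $b_N=(\kappa+\frac1NS_N\phi_s)^+$, where $S_N$ denotes the Birkhoff sum. Since $|\phi_s|\le\log R$, for almost every orbit
\[
\log\|Df^k|_{E^s(x_n)}\|\le2N\log R+\sum_{j=n}^{n+k-1}\frac1NS_N\phi_s(x_j)\le\log K-\kappa k+\sum_{j=n}^{n+k-1}b_N(x_j).
\]
Apply the maximal ergodic theorem to $\hat f$ and to $\hat f^{-1}$. Outside a set of $\hat\nu$-measure at most $\frac14+\frac14$, the sums of $b_N(x_j)$ over $0\le j<m$ and over $-m\le j<0$ are at most $\eta m$ for every $m$. For these orbits the last sum in the display is at most $\eta(|n|+k)$. Hence $\hat\nu(\Lambda)\ge\frac12$.

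If $\nu$ is any invariant measure with $P(\nu)>P_0:=\log d-s\eta/8$, its ergodic components of pressure greater than $\log d-s\eta/4$ have total weight greater than $\frac12$. So $\hat\nu(\Lambda)>\frac14$. In particular, $\Lambda$ is nonempty.

\subsection{The set $\Lambda$ is a Pesin block}

The bound on $E^s$ is part of the definition. For $\hat x\in\Lambda$ and $n\in\zz$, apply Lemma \ref{l:tri} to $\hat f^n\hat x$ and $v\in E^s(x_n)$. For $j\ge k\ge0$,
\[
\frac1{a_j}=\|Df^j|_{E^s(x_{n-j})}\|\le Ke^{-\kappa j+\eta(|n|+2j)},\qquad
\frac{a_k}{a_j}=\|Df^{j-k}|_{E^s(x_{n-j})}\|\le Ke^{\eta(|n|+2j)} .
\]
So the unit vector $w$ given by that lemma satisfies
\[
|A_k(\hat f^n\hat x)w|\le2R^2K^2e^{2\eta|n|}\sum_{j\ge k}e^{-(\kappa-4\eta)j}\le Ce^{-\kappa k/2+\epsilon|n|}.
\]
As this tends to $0$ with $k$, the vector $w$ spans $E^u(\hat f^n\hat x)$. Thus $\Lambda$ is a $(\kappa/2,\epsilon)$-Pesin block. \qed

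\section{Proof of Theorem \ref{A}}

Let $\mathcal U$ be the set of $C^{1+}$ maps in the union, over $f_0\in\mathcal F_0$, of the open neighborhoods $\mathcal V$ of Theorem \ref{C}. Items (1), (2) and (3) are given by Theorems \ref{C}, \ref{B} and \ref{D}. It suffices to prove (4) and (5) on each $\mathcal V$.

For Lipschitz $u$, \eqref{gap} shows that $f\mapsto\mu_f(u)$ is the uniform limit on $\mathcal V$ of the $C^1$ continuous functions $f\mapsto d^{-n}\int u\,|\det Df^n|\,dx$. This proves (5).

It follows that $f\mapsto-\frac1n\int\log\|(Df^n)^{-1}\|\,d\mu_f$ is $C^1$ continuous for each $n$. By Corollary \ref{c:exp}, these functions converge to $\chi^-(\mu_f)$ uniformly on $\mathcal V$, so $\chi^-(\mu_f)$ is continuous. Then so are $\chi^+(\mu_f)$, by \eqref{exps}, and $h_{\mu_f}(f)=\log d-\chi^-(\mu_f)$, by Theorem \ref{folding}. This proves (4). \qed

\section{Proof of Proposition \ref{stat}}

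The arguments are the usual ones for an operator with a spectral gap. A $\beta$-H\"older function is within $O(\theta^{n\beta/2})$, in the uniform norm, of a function with Lipschitz norm $O(\theta^{-n/2})$. So \eqref{L1} shows that $\mu_f(|\LL^nu|)$ decays exponentially. By \eqref{dual}, the same holds for $\mu_f(u\cdot w\circ f^n)$ with $w$ bounded.

The functions $\LL^nu$ are uniformly bounded, so $\zeta=\sum_{n\ge1}\LL^nu$ converges in $L^p(\mu_f)$ for every $p<\infty$. Following Gordin \cite{Gor}, put $\psi=u+\zeta-\zeta\circ f$. Then $\LL\psi=0$, so $(\psi\circ f^n)_n$ is a stationary ergodic sequence of reverse martingale differences with moments of all orders. Its partial sums satisfy the central limit theorem, with convergence of moments by Burkholder's inequality. By Cuny and Merlev\`ede \cite{CM}, the partial sums of any such sequence can be coupled with sums of independent, identically distributed Gaussian variables, with almost sure error $o(\sqrt{n\log\log n})$. These statements pass to $S_nu=S_n\psi+\zeta\circ f^n-\zeta$.

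For large deviations we may assume, by uniform approximation, that $u$ is Lipschitz. The operators $\LL_tw=\LL(e^{tu}w)$ on $H^s$ depend analytically on $t$. By \eqref{gap}, $1$ is a simple eigenvalue of $\LL_0$ and the rest of the spectrum has modulus at most $\theta$. For small $t$, the leading eigenvalue of $\LL_t$ is therefore $1+t\mu_f(u)+O(t^2)=1+O(t^2)$, and
\[
\mu_f(e^{tS_nu})=\mu_f(\LL_t^n1)\le Ce^{Ct^2n}.
\]
Markov's inequality, with small $t$ of either sign, gives the exponential bound. \qed

\end{document}
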